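\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\ave}{ave}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathrm{E}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\bb}{\bm{b}}
\newcommand{\cc}{\bm{c}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}

\title{\bf EFFICIENT INFERENCE ON TWO-LEVEL\\ QUANTILE REGRESSION COEFFICIENT FUNCTIONS\\ IN SHORT AND LONG PANELS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

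\begin{abstract}
Frumento, Bottai and Fern\'andez-Val model longitudinal data by two parametric quantile functions, one for the within-subject response and one for the individual effect. With $N$ subjects and $T$ periods, their limit theorem has a bias of order $1/T$ and requires $N=O(T)$ at the first level and $N=O(T^2)$ at the second. We construct an estimator that has a centered normal limit with no relation between $N$ and $T$. Cluster sizes may be bounded, divergent or unequal, and the basis functions need only be continuous and integrable. A fixed number of periods always suffices. Two suffice if the errors have exponential tails, and neither this number nor the tail exponent can be lowered. When the Fisher information is finite, one scoring step attains the local asymptotic minimax bound over the same range of designs. In long panels its variance is no larger than that of the original estimator, and the level-2 parameters are estimated as precisely as if the individual effects were observed.
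\end{abstract}

\noindent{\it Keywords:} Longitudinal quantile regression, incidental parameters, unbalanced panels, characteristic function, local asymptotic normality.

\section{INTRODUCTION}

Quantile regression with individual effects is usually justified by letting both the number of subjects, $N$, and the number of periods, $T$, tend to infinity. \citet{fbf}, henceforth FBF, take this route in a model where the coefficients of both the within-subject response and the individual effect are parametric functions of the quantile order, extending \citet{fb}. They estimate the level-1 parameter $\theta$, the level-2 parameter $\phi$ and the individual effects by integrated loss minimization (ILM). Their Theorem~1 gives normal limits, each shifted by a bias of order $1/T$, for the estimator of $\theta$ when $N=O(T)$ and for that of $\phi$ when $N=O(T^2)$.\footnote{We use the numbering of the 2020 preprint.} Typical data are far from this regime: their application has 135 patients with between 2 and 38 measurements each.

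Growth conditions of this kind are common to fixed-effects methods. For the estimator of \citet{koenker}, centered limits were obtained by \citet{kato} and \citet{ggv} under conditions that imply $N/T\to0$. Bias corrections reach $N=o(T^3)$, both in smooth models \citep{hn} and in quantile regression \citep{ahw,cw}. These results do not use a parametric model for both levels. For fixed $T$, \citet{canay} proved identification by deconvolution, and \citet{ab} developed random-effects estimators. Different rates for within and between coefficients appear in \citet{mp} for quantile regression. They also appear, with no restriction on relative growth, in \citet{lw} and \citet{gml} for linear and generalized linear mixed models. In the last three papers all cluster sizes diverge.

In this paper we show that the model of FBF admits inference with no bias term and no growth condition. One theorem covers bounded, divergent and unequal cluster sizes, including models with a free intercept, which the assumptions of FBF turn out to exclude. We also obtain the efficiency bound for these designs and an estimator that attains it. The main step is a two-sided inequality, with constants free of the cluster size, between a distance on characteristic functions and an explicit quadratic form in the parameters.

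Several ingredients are known. Qualitative identification from two measurements is due to \citet{kotlarski} and, under exponential tails, to \citet{ew}. Our first estimator is of the integrated squared error or kernel discrepancy type \citep{heathcote,briol}, applied to small subsets of a cluster as in composite likelihood. The second is Le Cam's discretized one-step estimator, and its analysis uses the idea of \citet{ly} that local asymptotic normality survives a loss of information.

Section~\ref{sec:model} presents the model and Section~\ref{sec:est} the estimators. Section~\ref{sec:inf} states the results and compares them with those of FBF, and Section~\ref{sec:con} concludes. The proofs are in Appendices A--C.

\section{THE MODEL}\label{sec:model}

\subsection{Two parametric quantile functions}

Cluster $i=1,\dots,N$ contains $T_i$ responses $Y_i=(Y_{i1},\dots,Y_{iT_i})$, generated by
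\begin{equation}\label{model}
Y_{it}=x_{it}^\top\theta\,\bb(U_{it})+z_i^\top\phi\,\cc(V_i).
\end{equation}
Here $\bb$ and $\cc$ are known vectors of functions on $(0,1)$, and all $U_{it}$ and $V_i$ are independent and uniform. We condition on the covariates. They and the $T_i$ may change with $N$.

Some entries of the matrices $\theta$ and $\phi$ may be fixed at zero. We collect the others in $\xi\in\R^p$ and write
\[
Q_{it}^\xi=x_{it}^\top\theta\,\bb,\qquad R_i^\xi=z_i^\top\phi\,\cc,\qquad
\epsilon_{it}=Q^\xi_{it}(U_{it}),\qquad \alpha_i=R_i^\xi(V_i).
\]
The two functions are linear in $\xi$, so $Q_{it}^\delta$ and $R_i^\delta$ are defined for any direction $\delta=(\delta_\theta,\delta_\phi)\in\R^p$.

\subsection{A norm determined by the design}

Let $\cB$ be the span of the constant function and the components of $\bb$, and define $\cC$ from $\cc$ in the same way. On each of these finite-dimensional spaces fix a Euclidean norm $|\cdot|$ with $|1|=1$. Moving a constant from the errors to the individual effect leaves $Y_i$ unchanged. We therefore measure a change of parameter by
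\begin{equation}\label{K}
\|\delta\|_i^2=\min_{\lambda\in\R}\Big\{\sum_{t=1}^{T_i}|Q_{it}^\delta-\lambda|^2+|R_i^\delta+\lambda|^2\Big\}=\delta^\top K_i\delta,
\qquad K=\sum_{i=1}^NK_i,
\end{equation}
and put $\|\delta\|_K^2=\delta^\top K\delta$. The matrix $K$ is known. It will play the role of the cross-product matrix in linear regression.

\section{THE ESTIMATORS}\label{sec:est}

\subsection{An integrated loss without individual effects}

Let $\psi_Q(s)=\int_0^1e^{\im sQ(u)}du$ be the characteristic function of $Q(U)$. The integrated check loss of FBF at an observation $y$ is proportional to $\int|e^{\im sy}-\psi_Q(s)|^2s^{-2}ds$. We apply a loss of this form to a few responses at a time, so that $\alpha_i$ need not be estimated.

Fix an integer $m\ge3$ and let $k_i=\min(T_i,m)$. For a set $A$ of $k_i$ periods, the subvector $Y_{iA}$ has characteristic function
\[
\chi_{iA}(s;\xi)=\psi_{R_i^\xi}\Big(\sum_{t\in A}s_t\Big)\prod_{t\in A}\psi_{Q_{it}^\xi}(s_t).
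\]
Let $\nu$ be the standard normal law on $\R^{k_i}$, let $\nu^0$ be the standard normal law on the hyperplane $\sum_ts_t=0$, and put $\nu_i=\nu+T_i\nu^0$. Our first estimator, $\tilde\xi$, is any measurable minimizer over the parameter set of
\begin{equation}\label{loss}
L(\xi)=\sum_{i=1}^N\ave_A\int\big|e^{\im s^\top Y_{iA}}-\chi_{iA}(s;\xi)\big|^2\,\nu_i(ds),
\end{equation}
where the average is over all sets $A$ of size $k_i$. Frequencies on the hyperplane cancel the individual effect, which is why they can be given weight $T_i$. The associated sandwich matrix is $\Sigma(\xi)=H^{-1}\Omega H^{-1}$, where
\[
H=\operatorname{Re}\sum_i\ave_A\int\nabla_\xi\chi_{iA}\,\overline{\nabla_\xi\chi_{iA}}^{\top}d\nu_i,
\qquad \Omega=\tfrac14\var_\xi\{\nabla L(\xi)\}.
\]

\subsection{One scoring step}

When the Fisher information is finite, let $S_i(\xi)$ be the score of the marginal law of $Y_i$ and $\cI_i(\xi)$ its variance. Put $S=\sum_iS_i$ and $\cI=\sum_i\cI_i$. By \eqref{score} below, $S_i$ is a conditional expectation given $Y_i$, and hence a one-dimensional integral over $\alpha_i$. Let $\bar\xi$ be a point of the lattice $K^{-1/2}\mathbb Z^p$ nearest to $\tilde\xi$ in $\|\cdot\|_K$. Our second estimator is
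\begin{equation}\label{onestep}
\hat\xi=\bar\xi+\cI(\bar\xi)^{-1}S(\bar\xi),
\end{equation}
with $\hat\xi=\tilde\xi$ if $\bar\xi$ falls outside the parameter set.

\section{INFERENCE}\label{sec:inf}

\subsection{Identification and asymptotic normality}

\begin{assumption}[Model]\label{a1}
(i) The components of $\bb$ and $\cc$ are continuous and integrable on $(0,1)$. (ii) The covariates lie in fixed compact sets $\mathcal X$ and $\mathcal Z$, and the parameter set $\Xi$ is compact and convex with nonempty interior. (iii) The functions $x^\top\theta\bb$ and $z^\top\phi\cc$ are strictly increasing for all $x\in\mathcal X$, $z\in\mathcal Z$ and $\xi\in\Xi$.
\end{assumption}

\begin{assumption}[Design]\label{a2}
As $N\to\infty$, $\lambda_{\min}(K)\to\infty$ and $\ell_N=\max_i\lambda_{\max}(K^{-1}K_i)\to0$.
\end{assumption}

Assumption~\ref{a1} involves no derivatives. Assumption~\ref{a2} says that information accumulates and that no cluster has appreciable leverage. We denote by $\cQ\subset\cB$ and $\cR\subset\cC$ the convex hulls of the two families in (iii). They are compact sets of strictly increasing functions. We also consider the tail condition
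\begin{equation}\label{tail}
\int_0^1\exp\{\eta|\bb(u)|\}\,du<\infty\quad\text{for some }\eta>0 .
\end{equation}
It holds for the bases suggested by FBF: normal and logistic quantile functions, logarithms, polynomials, roots, trigonometric functions and splines.

Throughout, $C$ and $\kappa$ are positive constants that do not depend on $N$, the $T_i$, the covariate values or $\xi$, and $\asymp$ denotes inequalities in both directions with such constants. Matrices are compared as quadratic forms. Limits are taken as $N\to\infty$ along an arbitrary sequence of true values $\xi$ in a compact subset of the interior of $\Xi$, so they are uniform on such subsets.

\begin{theorem}\label{t1}
Suppose that Assumption~\ref{a1} holds. Let $m=T_0$ be a fixed integer exceeding a threshold that depends only on the model, or, if \eqref{tail} holds, let $m=3$ and $T_0=2$. Suppose that $T_i\ge T_0$ for all $i$.

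(i) The parameter $\xi$ is identified if and only if $K$ is nonsingular.

(ii) If $K$ is nonsingular, then $\Pr_\xi(\|\tilde\xi-\xi\|_K>r)\le Ce^{-\kappa r^2}$ for all $N$, $r>0$ and $\xi\in\Xi$.

(iii) Under Assumption~\ref{a2}, $\Sigma(\xi)\asymp K^{-1}$, $\Sigma(\tilde\xi)=\{1+o_P(1)\}\Sigma(\xi)$, and
\[
\Sigma(\xi)^{-1/2}(\tilde\xi-\xi)\to_d\N(0,I_p).
\]
\end{theorem}

The coefficient functions $\beta(u)=\theta\bb(u)$ and $\gamma(v)=\phi\cc(v)$ are linear in $\xi$. Part (iii) therefore gives valid Wald intervals for them, with no bias correction and no need to know their rates. The conditions for $T_0=2$ are sharp in the following sense.

\begin{proposition}\label{p1}
Theorem~\ref{t1}(i) is false with $T_0=1$, even under \eqref{tail}. Moreover, for every $T\ge2$ and $0<\rho<1$ there is a model satisfying Assumption~\ref{a1} and $\int\exp\{|\bb(u)|^\rho\}du<\infty$ in which $T_i=T$ and $K$ is nonsingular, but $\phi$ is not identified.
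\end{proposition}

To make the rates explicit, split $x_{it}$ into its time-invariant part $x_{1i}$, which includes the constant, and its time-varying part $x_{2it}$, with cluster mean $\bar x_{2i}$. Let $n=\sum_iT_i$. Let $\mathcal N$ be the space of directions $\delta$ for which $\delta_\theta\bb(u)$ is constant in $u$ and is zero in the coordinates of $x_{2it}$. Let $\Pi$ be the orthogonal projection with kernel $\mathcal N$.

\begin{proposition}\label{p2}
Suppose that Assumption~\ref{a1} holds, that $\bb$ and $\cc$ each have linearly independent components, and that at most one of them spans the constant function. Suppose that the eigenvalues of
\[
\frac1n\sum_{i,t}x_{it}x_{it}^\top,\quad
\frac1n\sum_{i,t}(x_{2it}-\bar x_{2i})(x_{2it}-\bar x_{2i})^\top,\quad
\frac1N\sum_ix_{1i}x_{1i}^\top,\quad \frac1N\sum_iz_iz_i^\top
\]
are bounded away from zero. Then $K\asymp n\Pi+N(I_p-\Pi)$, and Assumption~\ref{a2} holds whenever $\max_iT_i/n\to0$.
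\end{proposition}

In a balanced panel with $T\ge T_0$, the only asymptotic requirement is thus $N\to\infty$. The coefficients of time-varying covariates and all differences $\beta(u)-\beta(u')$ are estimated at rate $\sqrt{NT}$, and $\gamma(v)$ at rate $\sqrt N$. If $\bb$ does not span the constant, all of $\theta$ is estimated at rate $\sqrt{NT}$. These are the rates of FBF. If $\bb$ spans the constant and $\theta$ is unrestricted, the coefficients of $x_{1i}$ have rate $\sqrt N$.

\subsection{Efficiency}

\begin{assumption}[Finite information]\label{a3}
For $Q$ in an open subset of $\cB$ containing $\cQ$, the variable $Q(U)$ has a density $f_Q$, and $Q\mapsto f_Q^{1/2}$ is continuously differentiable as a map into $L^2(\R)$. The same holds for $\cR$ in $\cC$.
\end{assumption}

This is the usual regularity condition, imposed on each level separately. We write the derivative in direction $\Delta$ as $\frac12\sigma_{Q,\Delta}f_Q^{1/2}$, so that $\sigma_{Q,\Delta}$ is the score and $J_Q(\Delta)=\int\sigma_{Q,\Delta}^2f_Q$ is the information. At level~1 it suffices that $\bb$ be twice continuously differentiable, that each $Q\in\cQ$ map $(0,1)$ onto $\R$, and that
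\begin{equation}\label{suff}
Q'\ge\kappa|\bb'|>0\quad(Q\in\cQ),\qquad \int_0^1(1+|\bb|^2)\,|\bb''|^2\,|\bb'|^{-4}\,du<\infty ;
\end{equation}
level~2 is analogous (see Appendix B). The integral is finite for the normal and logistic bases and for those in the application of FBF.

\begin{theorem}\label{t2}
In the setting of Theorem~\ref{t1}, suppose that Assumptions~\ref{a2} and~\ref{a3} hold.

(i) We have $\cI_i(\xi)\asymp K_i$, $\cI(\bar\xi)=\{1+o_P(1)\}\cI(\xi)$, and
\[
\cI(\xi)^{1/2}(\hat\xi-\xi)\to_d\N(0,I_p).
\]

(ii) For any estimator $\check\xi$ and any bounded continuous loss $\mathsf w\ge0$ with symmetric convex sublevel sets,
\[
\lim_{r\to\infty}\liminf_{N\to\infty}\sup_{\|\xi^*-\xi\|_K\le r}
\E_{\xi^*}\mathsf w\{\cI(\xi)^{1/2}(\check\xi-\xi^*)\}\ge\E\,\mathsf w\{\N(0,I_p)\},
\]
with equality for $\check\xi=\hat\xi$.

(iii) Let $\lambda_i^\circ$ minimize $\sum_tJ_{Q_{it}^\xi}(Q_{it}^\delta-\lambda)$ over $\lambda$, and define
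\[
\delta^\top\cI_i^\infty\delta=\sum_tJ_{Q_{it}^\xi}(Q_{it}^\delta-\lambda_i^\circ)+J_{R_i^\xi}(R_i^\delta+\lambda_i^\circ).
\]
Then $\{1-e(T_i)\}\cI_i^\infty\le\cI_i\le\cI_i^\infty$, where the function $e$ depends only on the model and $e(T)\to0$ as $T\to\infty$.
\end{theorem}

In particular, under Assumption~\ref{a3} none of the rates given after Proposition~\ref{p2} can be improved.

\subsection{Comparison with the ILM estimator}

Let $T_i=T$, write $Q_{it}^\delta=\bm q_{it}^\top\delta_\theta$ and $R_i^\delta=\bm r_i^\top\delta_\phi$, and drop the superscript $\xi$. The ILM covariance matrices are $\Sigma_\theta^{\rm ILM}=H_\theta^{-1}\Omega_\theta H_\theta^{-1}$ and $\Sigma_\phi^{\rm ILM}=H_\phi^{-1}\Omega_\phi H_\phi^{-1}$, where
\begin{align*}
H_\theta&=\sum_{i,t}\int_0^1\frac{(\bm q_{it}-\pi_i)\bm q_{it}^\top}{Q_{it}'},&
\Omega_\theta&=\sum_{i,t}\var\int_0^{U_{it}}(\bm q_{it}-\pi_i),\\
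H_\phi&=\sum_i\int_0^1\frac{\bm r_i\bm r_i^\top}{R_i'},&
\Omega_\phi&=\sum_i\var\int_0^{V_i}\bm r_i,
\end{align*}
and $\pi_i=\big(\sum_t\int\bm q_{it}/Q_{it}'\big)\big/\big(\sum_t\int1/Q_{it}'\big)$. The matrices in Theorem~1 of FBF are the limits of these sums divided by $NT$ and by $N$, respectively.

If some direction has $Q_{it}^\delta\equiv1$, then $H_\theta\delta_\theta=0$ by the definition of $\pi_i$. The nonsingularity required in Assumption~1(vii) of FBF therefore excludes a free intercept, although their simulations and application include one. Theorems~\ref{t1} and~\ref{t2} cover that case. The comparison below concerns the case covered by FBF.

To include models with infinite information, we define $\hat\xi_\tau$ by \eqref{onestep} with the score and information of the perturbed responses $Y_{it}+\tau(\zeta_{it}+\zeta_{i0})$. The $\zeta$'s are independent simulated standard normal variables, and $\hat\xi_0=\hat\xi$.

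\begin{theorem}\label{t3}
Suppose that the conditions of Proposition~\ref{p2} hold and that $\bb$ does not span the constant. Suppose that $\bb$ and $\cc$ are continuously differentiable and square integrable, with $Q'\ge\kappa(1+|\bb|)$ on $\cQ$ and $R'\ge\kappa(1+|\cc|)$ on $\cR$. Let $N,T\to\infty$ at arbitrary rates. For every $\varepsilon>0$ and every sufficiently small fixed $\tau>0$, there are matrices $\cI_\theta$ and $\cI_\phi$ such that
\[
\diag(\cI_\theta,\cI_\phi)^{1/2}(\hat\xi_\tau-\xi)\to_d\N(0,I_p),\qquad
\cI_\theta^{-1}\le(1+\varepsilon)\Sigma_\theta^{\rm ILM},\quad
\cI_\phi^{-1}\le(1+\varepsilon)\Sigma_\phi^{\rm ILM}.
\]
Under Assumption~\ref{a3} this holds with $\tau=\varepsilon=0$, and $\cI_\phi$ is the information about $\phi$ in $\alpha_1,\dots,\alpha_N$.
\end{theorem}

Thus the bias and both growth conditions can be removed at no cost in variance under Assumption~\ref{a3}, and at an arbitrarily small cost otherwise. The gain can be strict. For $Q_{it}=\theta\Phi^{-1}$, with $\Phi$ the standard normal distribution function, $NT\,\Sigma_\theta^{\rm ILM}=(8/\sqrt3-4)\theta^2\approx0.62\,\theta^2$, whereas $NT\,\cI_\theta^{-1}=\theta^2/2$.

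\section{CONCLUSIONS}\label{sec:con}

In the two-level model \eqref{model}, the incidental parameter bias and the restrictions on $N$ and $T$ come from estimating the individual effects. Once the clusters reach a fixed size, which is two for the usual bases, the matrix $K$ determines identification and gives the rates of a centered normal limit. Under finite information these rates are optimal and the efficiency bound is attained.

The results have some limits. We assume a compact parameter set and bounded covariates, whereas FBF allow unbounded time-varying covariates with enough moments. The loss \eqref{loss} is not convex, and we have not studied its computation or its behavior under misspecification. When the information is infinite, as with exponential errors, faster nonnormal estimators may exist and we make no claim of optimality.

\section*{Appendix A - Proof of Theorem 1}

The letter $\omega$ denotes a bounded nondecreasing function with $\omega(0+)=0$, as uniform as the constants $C$ and $\kappa$. For $d=(\Delta_1,\dots,\Delta_k,\Gamma)\in\cB^k\times\cC$, put
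\[
\|d\|^2=\min_\lambda\Big\{\sum_t|\Delta_t-\lambda|^2+|\Gamma+\lambda|^2\Big\},\qquad
[d]^2=\min_\lambda\sum_t|\Delta_t-\lambda|^2 .
\]
Decompose $\Delta_t=\mu_t+\Delta_t^\perp$ and $\Gamma=\mu_0+\Gamma^\perp$ into constants and parts orthogonal to constants, and let $\bar\mu$ be the mean of $\mu_1,\dots,\mu_k$. Then
\begin{equation}\label{dec}
[d]^2=\sum_t\{|\Delta_t^\perp|^2+(\mu_t-\bar\mu)^2\},\qquad
\|d\|^2=[d]^2+|\Gamma^\perp|^2+\frac{k}{k+1}(\bar\mu+\mu_0)^2 .
\end{equation}

\subsection*{A fixed number of periods}

For $w=(Q_1,\dots,Q_k,R)$ let $\chi(w)$ be the characteristic function of $Y=(Q_t(U_t)+R(V))_{t\le k}$. By dominated convergence, $\chi$ is continuously differentiable from $\cB^k\times\cC$ into $L^2(\nu)$ and into $L^2(\nu^0)$. Its derivative is
\[
\{\dot\chi(w)d\}(s)=\E\big(\im s^\top\dot Ye^{\im s^\top Y}\big),\qquad \dot Y_t=\Delta_t(U_t)+\Gamma(V).
\]

\begin{lemma}\label{l1}
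Fix a sufficiently large $k$. For $w,w^*\in\cQ^k\times\cR$ and all $d$,
\begin{align}
\|\chi(w^*)-\chi(w)\|_{L^2(\nu)}&\asymp\|w^*-w\|,&\|\dot\chi(w)d\|_{L^2(\nu)}&\asymp\|d\|,\label{full}\\
\|\chi(w^*)-\chi(w)\|_{L^2(\nu^0)}&\asymp[w^*-w],&\|\dot\chi(w)d\|_{L^2(\nu^0)}&\asymp[d].\label{hyper}
\end{align}
Under \eqref{tail}, \eqref{full} holds for $k=2,3$ and \eqref{hyper} holds for $k=3$. The upper bounds hold for every $k$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Reduction to uniqueness.} Let $\Psi$ be a continuously differentiable map from a Euclidean space to a Hilbert space, invariant under translation by a subspace $\mathcal L$. Let $\mathcal W$ be compact and convex. Then $|\Psi(w+d)-\Psi(w)|$ and $|\dot\Psi(w)d|$ are at most $C\operatorname{dist}(d,\mathcal L)$ on $\mathcal W$. We claim that the reverse inequalities hold if, for $w,w^*\in\mathcal W$,
\[
\text{(a)}\ \ \Psi(w^*)=\Psi(w)\ \Rightarrow\ d=w^*-w\in\mathcal L,\qquad
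\text{(b)}\ \ \dot\Psi(w)d=0\ \Rightarrow\ d\in\mathcal L .
\]
Passing to the quotient, we may take $\mathcal L=\{0\}$. The set of $(w,r,d)$ with $r\ge0$, $|d|=1$ and $w,w+rd\in\mathcal W$ is compact. On it the continuous function $|\int_0^1\dot\Psi(w+yrd)d\,dy|$ has no zero, by (a) when $r>0$ and by (b) when $r=0$. It is therefore bounded below, which proves the claim.

Our functions are continuous in $s$, so an identity in $L^2(\nu)$ holds on the whole space and an identity in $L^2(\nu^0)$ holds on the whole hyperplane. It remains to verify (a) and (b), with $\mathcal L$ the null space of $\|\cdot\|$ in the first case and of $[\,\cdot\,]$ in the second.

\textbf{Step 2: One function.} A continuous increasing $Q$ is determined by $\psi_Q$. Suppose that $Q$ is strictly increasing and that $(\dot\psi_Q\Delta)(s)=\im s\int\Delta e^{\im sQ}$ vanishes for all $s$. Then the image of the measure $\Delta(u)du$ under the injective map $Q$ is zero, so $\Delta=0$. Let $\|\cdot\|_*$ be the norm of $L^2\{\N(0,1)\}$. By Step 1,
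\begin{equation}\label{one}
\|\psi_{Q^*}-\psi_Q\|_*\ge\kappa|Q^*-Q|,\qquad\|\dot\psi_Q\Delta\|_*\ge\kappa|\Delta|
\end{equation}
on the set of centered functions $\{Q-\int Q:Q\in\cQ\}$, and likewise for $\cR$.

\textbf{Step 3: Large $k$.} Assume the premise of (a) or (b). Differentiation at $s=0$ shows that $\int\Delta_t+\int\Gamma$ does not depend on $t$ in the hyperplane case, and is zero in the whole-space case. The factor $e^{\im s^\top\E Y}$ can then be cancelled, so the premise also holds after centering all functions. We may thus assume that they have integral zero. We must show that all $\Delta_t$ vanish and, in the whole-space case, that $\Gamma=0$.

With $\bar b=C(1+|\bb|)$ and $\omega(y)=\int\bar b\min(2,y\bar b)$, centering gives
\[
|\psi_Q(s)-1|\le|s|\,\omega(|s|),\qquad
|(\dot\psi_Q\Delta)(s)|=\Big|s\int\Delta(e^{\im sQ}-1)\Big|\le|s|\,\omega(|s|)\,|\Delta| .
\]
Choose $j$ to maximize $|\Delta_j|$, and take $s_j=r$ and $s_t=-r/(k-1)$ for $t\ne j$. This point lies on the hyperplane, and there $\chi(w)=\psi_{Q_j}(r)B_w(r)$ with $B_w(r)=\prod_{t\ne j}\psi_{Q_t}\{-r/(k-1)\}$. Put $\omega_k(r)=|r|\,\omega\{|r|/(k-1)\}$. Telescoping the product gives $|B_w-1|\le\omega_k$, and shows that $|B_{w^*}-B_w|$ and $|\dot B_wd|$ are at most $\omega_k|\Delta_j|$. The two premises give, respectively,
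\begin{align*}
\psi_{Q_j^*}-\psi_{Q_j}&=(\psi_{Q_j^*}-\psi_{Q_j})(1-B_{w^*})-\psi_{Q_j}(B_{w^*}-B_w),\\
\dot\psi_{Q_j}\Delta_j&=(\dot\psi_{Q_j}\Delta_j)(1-B_w)-\psi_{Q_j}\dot B_wd .
\end{align*}
Both left sides are bounded by $C|r||\Delta_j|$. In either case \eqref{one} yields
\[
\kappa|\Delta_j|\le C\,\|(1+|r|)\omega_k(r)\|_*\,|\Delta_j| .
\]
The norm on the right tends to zero as $k\to\infty$, so all $\Delta_t$ vanish for large $k$. In the whole-space case take next $s=(r/k,\dots,r/k)$. Since $|\prod_t\psi_{Q_t}(r/k)-1|\le\omega_k(r)$, the same argument gives $\kappa|\Gamma|\le C\|r\,\omega_k(r)\|_*|\Gamma|$, and $\Gamma=0$.

\textbf{Step 4: Exponential tails.} We use the argument of \citet{kotlarski} and \citet{ew}, together with its linearization. Under \eqref{tail}, $\psi_Q$ and $\dot\psi_Q\Delta$ are real analytic on $\R$ for $Q,\Delta\in\cB$. Near the origin define $l_t=\log(\psi_{Q_t^*}/\psi_{Q_t})$ for (a) and $l_t=\dot\psi_{Q_t}\Delta_t/\psi_{Q_t}$ for (b). Define $l_0$ from $R$ in the same way. These functions are continuous, vanish at zero and satisfy $l_t(-s)=\overline{l_t(s)}$.

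On the whole space the premise gives $\sum_tl_t(s_t)+l_0(\sum_ts_t)=0$ near zero. Hence $l_t=-l_0$, and $l_0$ is additive. On the hyperplane with $k=3$ it gives $l_1(s_1)+l_2(s_2)+l_3(-s_1-s_2)=0$. Hence $l_1(s)=l_2(s)=-l_3(-s)$, and this function is additive. In both cases $l_t(s)=\im\lambda s$ for all $t\ge1$, with a common real $\lambda$.

Thus $\psi_{Q_t^*}=\psi_{Q_t+\lambda}$, or $\dot\psi_{Q_t}(\Delta_t-\lambda)=0$, near zero and by analyticity everywhere. Step 2 gives $\Delta_t=\lambda$. In the whole-space case, $s=(r,0,\dots,0)$ then gives $\psi_{Q_1}(\psi_{R^*+\lambda}-\psi_R)=0$, or $\psi_{Q_1}\dot\psi_R(\Gamma+\lambda)=0$. The zeros of $\psi_{Q_1}$ are isolated, so $\Gamma=-\lambda$ by continuity and Step 2.
\end{proof}

\subsection*{Bounds that are uniform in the cluster size}

Let $\mathcal H_i$ be the real Hilbert space of families $a=(a_A)$ of complex functions, with $|a|^2=\ave_A\int|a_A|^2d\nu_i$. Put $g_i=(e^{\im s^\top Y_{iA}})_A$ and $M_i(\xi)=\E_\xi g_i$. Then $L(\xi)=\sum_i|g_i-M_i(\xi)|^2$.

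\begin{lemma}\label{l2}
In the setting of Theorem~\ref{t1}, for $\xi,\xi^*\in\Xi$, $\delta\in\R^p$ and $a\in\mathcal H_i$:

(a) $|M_i(\xi^*)-M_i(\xi)|\asymp\|\xi^*-\xi\|_i$, $|\dot M_i(\xi)\delta|\asymp\|\delta\|_i$, and
\[
|\{\dot M_i(\xi^*)-\dot M_i(\xi)\}\delta|\le\omega(\|\xi^*-\xi\|_i)\|\delta\|_i ;
\]

(b) $\E_\xi\exp\langle a,g_i-M_i(\xi)\rangle\le\exp(C|a|^2)$, and $\sd_\xi\langle a,g_i\rangle\le C|a|$;

(c) $\big|\sd_{\xi^*}\langle a,g_i\rangle-\sd_\xi\langle a,g_i\rangle\big|\le C|a|\,\|\xi^*-\xi\|_i^{1/2}$;

(d) $\sd_\xi\langle\dot M_i(\xi)\delta,g_i\rangle\ge\kappa\|\delta\|_i$.
\end{lemma}

\begin{proof}
We drop the index $i$ from $T_i$, $k_i$ and the latent variables.

(a) For $d\in\cB^T\times\cC$, let $d_A$ retain $\Gamma$ and the coordinates in $A$. Counting the sets that contain a given period or pair of periods gives
\[
\ave_A[d_A]^2=\frac kT\sum_t|\Delta_t^\perp|^2+\frac{k-1}{T-1}\sum_t(\mu_t-\bar\mu)^2\asymp\frac{[d]^2}{T}.
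\]
If $\bar\mu_A$ is the mean over $A$, then $\ave_A(\bar\mu_A+\mu_0)^2-(\bar\mu+\mu_0)^2=\ave_A(\bar\mu_A-\bar\mu)^2$ lies between $0$ and $[d]^2$. By \eqref{dec},
\begin{equation}\label{avg}
\ave_A\{\|d_A\|^2+T[d_A]^2\}\asymp\|d\|^2 .
\end{equation}
Lemma~\ref{l1} and \eqref{avg} give the first two claims. When $T=2$, the lower bound in \eqref{full} alone suffices. For the third claim, uniform continuity and translation invariance bound $\{\dot\chi(w_A^*)-\dot\chi(w_A)\}d_A$ by $\omega(\|w_A^*-w_A\|)$ times $\|d_A\|$ in $L^2(\nu)$, and times $[d_A]$ in $L^2(\nu^0)$. Now use $\|w_A^*-w_A\|\le\|w^*-w\|$ and \eqref{avg}.

(b) Regard $G=\langle a,g_i\rangle$ as a function of $\epsilon_1,\dots,\epsilon_T$ and $\epsilon_0=\alpha$. For $t\ge1$ let $G_t$ collect the terms with $t\in A$, and let $G_0$ collect the integrals against $\nu$. Then $G-G_t$ does not depend on $\epsilon_t$, for each $t\ge0$. Put
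\[
a_0=|a|,\qquad a_t^2=\ave_A1(t\in A)\int|a_A|^2d\nu_i,\qquad\text{so that}\quad\sum_{t=0}^Ta_t^2=(k+1)|a|^2 .
\]
A fraction $k/T$ of the sets contain $t$, and $\int(1+|s|^2)^2d\nu_i\le CT$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{infl}
\ave_A1(t\in A)\int|a_A|(1+|s|^2)\,d\nu_i\le Ca_t,\qquad
\ave_A\int|a_A|(1+|s|^2)\,d\nu\le Ca_0 .
\end{equation}
So $G_t$ and its first two derivatives in $\epsilon_t$ are bounded by $Ca_t$. McDiarmid's bounded differences inequality gives (b).

(c) Generate $Y$ and $Y^*$ under $\xi$ and $\xi^*$ from the same uniform variables. Then
\[
\E|e^{\im s^\top Y_A^*}-e^{\im s^\top Y_A}|^2\le2\E|s^\top(Y_A^*-Y_A)|\le C|s|\,\|\xi^*-\xi\|_i .
\]
By Minkowski's inequality and \eqref{infl}, $\E(G_t^*-G_t)^2\le Ca_t^2\|\xi^*-\xi\|_i$. The Efron--Stein inequality bounds $\var(G^*-G)$ by the sum of these quantities, which proves (c).

(d) We first show that for every $\varepsilon>0$ there is $C_\varepsilon$ such that
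\begin{equation}\label{interp}
\big|\E\,h'\{Q(U)\}\Delta(U)\big|\le\big[\varepsilon y+C_\varepsilon\sd h\{Q(U)\}\big]\,|\Delta|
\end{equation}
whenever $Q\in\cQ$, $\Delta\in\cB$ and $|h'|,|h''|\le y$. Otherwise there is a sequence with $y=|\Delta_j|=1$ and $h_j(0)=0$ along which the left side exceeds $\varepsilon$ and the standard deviation tends to zero. Along a subsequence $Q_j\to Q$, and $h_j\to h$ locally in $C^1$. By Fatou's lemma $h\{Q(U)\}$ has variance zero, so $h$ is constant on the open interval $Q((0,1))$. The left side then tends to zero by dominated convergence, a contradiction. The same argument applies to $\cR$.

Now take $a=\dot M_i(\xi)\delta$ and $h_t(y)=\E(G\mid\epsilon_t=y)$, defined by integrating out the other variables. Then $|h_t'|,|h_t''|\le Ca_t$. With $\lambda$ the minimizer in \eqref{K}, put $\Delta_t=Q_{it}^\delta-\lambda$, $\Delta_0=R_i^\delta+\lambda$ and $U_0=V$. Differentiation under the expectation gives
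\[
|a|^2=\langle a,\dot M_i(\xi)\delta\rangle=\sum_{t=0}^T\E\,h_t'(\epsilon_t)\Delta_t(U_t)
\le(C\varepsilon|a|+C_\varepsilon\sd G)\|\delta\|_i .
\]
The last step uses \eqref{interp}, the Cauchy--Schwarz inequality and $\sum_t\var h_t(\epsilon_t)\le\var G$. Since $|a|\asymp\|\delta\|_i$, a small fixed $\varepsilon$ gives (d).
\end{proof}

\subsection*{Application to the estimator}

\begin{proof}[Proof of Theorem~\ref{t1}]
\textbf{Part 1: Identification.} If $\|\xi^*-\xi\|_i=0$, the two parameters generate the same $Y_i$. If they give $Y_i$ the same law, then $M_i(\xi^*)=M_i(\xi)$, and $\|\xi^*-\xi\|_i=0$ by Lemma~\ref{l2}(a). Since $\Xi$ has nonempty interior, (i) follows.

\textbf{Part 2: Rate.} We use Dudley's bound in the following form \citep[Theorem 8.1.6]{vershynin}. Let $X$ be a continuous process on a subset of a Euclidean ball of radius $r$ in $\R^p$, with $X(0)=0$ and centered sub-Gaussian increments of scale $v\|\delta-\delta^*\|$. Then $\Pr\{\sup|X|>Cvr(1+y)\}\le2e^{-y^2}$.

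Put $D_i(\delta)=M_i(\xi+\delta)-M_i(\xi)$ and $X(\delta)=\sum_i\langle D_i(\delta),g_i-M_i(\xi)\rangle$. Then
\begin{equation}\label{basic}
L(\xi+\delta)-L(\xi)=\sum_i|D_i(\delta)|^2-2X(\delta).
\end{equation}
By Lemma~\ref{l2}(a,b), the sum is at least $\kappa\|\delta\|_K^2$, and Dudley's bound applies to $X$ in the norm $\|\cdot\|_K$ with $v=C$. On the event $r<\|\tilde\xi-\xi\|_K\le2r$, the supremum of $X$ over the ball of radius $2r$ is at least $\kappa r^2/2$. This has probability at most $Ce^{-\kappa r^2}$. Summing over $r,2r,4r,\dots$ proves (ii) for $r\ge1$, and smaller $r$ are covered by enlarging $C$.

\textbf{Part 3: Asymptotic distribution.} Define $W=\sum_iW_i$ by $\delta^\top W_i=\langle\dot M_i(\xi)\delta,g_i-M_i(\xi)\rangle$. Then $\E W=0$ exactly, $\var W=\Omega$, and $\delta^\top H\delta=\sum_i|\dot M_i(\xi)\delta|^2$. Lemma~\ref{l2}(a,b,d) gives $H\asymp K\asymp\Omega$, and hence $\Sigma\asymp K^{-1}$. Since $\|\delta\|_i^2\le\ell_N\|\delta\|_K^2$,
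\[
\sum_i\E(\delta^\top W_i)^4\le C\sum_i\|\delta\|_i^4\le C\ell_N\|\delta\|_K^4 .
\]
Lyapunov's theorem gives $\Omega^{-1/2}W\to_d\N(0,I_p)$.

Fix $r$. For large $N$, $\xi+\delta\in\Xi$ whenever $\|\delta\|_K\le r$. On this ball $D_i(\delta)-\dot M_i(\xi)\delta$ is Lipschitz for $\|\cdot\|_i$ with constant $v=\omega(r\ell_N^{1/2})\to0$. Applying Dudley's bound to $X(\delta)-\delta^\top W$ in \eqref{basic}, we obtain, uniformly on the ball,
\[
L(\xi+\delta)-L(\xi)=\delta^\top H\delta-2\delta^\top W+o_P(1).
\]
Both $\tilde\delta=\tilde\xi-\xi$ and $\delta^\circ=H^{-1}W$ are $O_P(1)$ in $\|\cdot\|_K$. Comparing the loss at these two points gives $(\tilde\delta-\delta^\circ)^\top H(\tilde\delta-\delta^\circ)=o_P(1)$, and the normal limit follows.

Finally, if $\xi$ moves by at most $r$ in $\|\cdot\|_K$, then $|\dot M_i\delta|$ and $\sd\langle\dot M_i\delta,g_i\rangle$ change by $o(1)\|\delta\|_i$ uniformly, by Lemma~\ref{l2}(a--c). So $H$ and $\Omega$ change by $o(1)K$, and $\Sigma(\tilde\xi)=\{1+o_P(1)\}\Sigma(\xi)$.
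\end{proof}

\section*{Appendix B - Proof of Theorem 2}

\subsection*{Properties of the scores}

Assumption~\ref{a3} holds if $f_Q(y)$ is positive and continuously differentiable in $Q$ for each $y$, and $J_Q(\Delta)$ is finite and continuous in $Q$. Differentiability is Lemma 7.6 of \citet{vdv}. The derivative is continuous because pointwise convergence and convergence of norms imply convergence in $L^2$. In the setting of \eqref{suff}, every function close to some $Q\in\cQ$ has derivative at least $Q'/2$ and so maps onto $\R$. Implicit differentiation gives
\[
\sigma_{Q,\Delta}\circ Q=-(\Delta/Q')',\qquad
|(\Delta/Q')'|\le C|\Delta|\{1+(1+|\bb|)|\bb''|/|\bb'|^2\}.
\]
Dominated convergence then verifies the criterion, so \eqref{suff} is sufficient.

Under Assumption~\ref{a3}, the derivative of $f_Q^{1/2}$ vanishes almost everywhere on $\{f_Q=0\}$, because $f_{Q\pm r\Delta}^{1/2}\ge0$. The scores are therefore well defined, and they have mean zero. We need three further facts, which also hold for $\cR$.

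(F1) \emph{$J_Q(\Delta)\asymp|\Delta|^2$ on $\cQ$.} If $J_Q(\Delta)=0$, then $\dot\psi_Q\Delta=0$, and $\Delta=0$ by Step 2 of Lemma~\ref{l1}. Continuity and compactness give the claim.

(F2) \emph{The variables $\sigma_{Q,\Delta}^2\{Q(U)\}$, for $Q\in\cQ$ and $|\Delta|\le1$, are uniformly integrable.} Let $(Q_j,\Delta_j)\to(Q,\Delta)$ and $y_j\to\infty$. Along a subsequence, $f_j^{1/2}$ and $\sigma_jf_j^{1/2}$ converge almost everywhere and in $L^2$. Hence $1(|\sigma_j|>y_j)\to0$ almost everywhere on $\{f_Q>0\}$, and $\int\sigma_j^2f_j1(|\sigma_j|>y_j)\to0$.

(F3) \emph{If $Z$ is a sum of independent scores in directions $\Delta_t$, then $Z^2/\sum_t|\Delta_t|^2$ is uniformly integrable, whatever the number of terms.} Truncate each normalized score at a fixed level and recenter it. The normalized sum of the truncated parts has a bounded fourth moment, and by (F2) the remainder has uniformly small variance.

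\subsection*{Application to the marginal likelihood}

\begin{proof}[Proof of Theorem~\ref{t2}]
\textbf{Part 1: Information.} For any $\lambda$, put $\Delta_{it}=Q_{it}^\delta-\lambda$ for $t\ge1$ and $\Delta_{i0}=R_i^\delta+\lambda$. Write $Q_{it}=Q_{it}^\xi$, $Q_{i0}=R_i^\xi$ and $\epsilon_{i0}=\alpha_i$. Replacing each $Q_{it}$ by $Q_{it}+r\Delta_{it}$ gives $Y_i$ its law under $\xi+r\delta$. The score of the latent vector $(\epsilon_{i0},\dots,\epsilon_{iT_i})$ along this path is
\[
Z_i=\sum_{t=0}^{T_i}\sigma_{Q_{it},\Delta_{it}}(\epsilon_{it}).
\]
For bounded $h$, the derivative of $\E_{\xi+r\delta}h(Y_i)$ at $r=0$ is $\E\,h(Y_i)Z_i$. Consequently, for every $\lambda$,
\begin{equation}\label{score}
\delta^\top S_i(\xi)=\E(Z_i\mid Y_i).
\end{equation}
Taking the minimizer in \eqref{K} gives $\delta^\top\cI_i\delta\le\E Z_i^2\le C\|\delta\|_i^2$. Conversely, with $a=\dot M_i(\xi)\delta$, Lemma~\ref{l2}(b) gives
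\[
|a|^2=\operatorname{cov}(\langle a,g_i\rangle,\delta^\top S_i)\le C|a|(\delta^\top\cI_i\delta)^{1/2}.
\]
Since $|a|\asymp\|\delta\|_i$, we conclude that $\cI_i\asymp K_i$.

\textbf{Part 2: Local asymptotic normality.} Let $\delta$ be a deterministic sequence with $\|\delta\|_K=O(1)$, and use the minimizer in \eqref{K} in each cluster. Put $\rho_i=\|\delta\|_i$. Then $\rho_i^2=\sum_t|\Delta_{it}|^2$, $\sum_i\rho_i^2=O(1)$ and $\max_i\rho_i\to0$. Let $p_i$ and $p_i^*$ be the densities of the latent vector at $r=0$ and $r=1$. We claim that, uniformly in $i$,
\begin{equation}\label{dqm}
\big\|\sqrt{p_i^*}-\sqrt{p_i}\,(1+Z_i/2)\big\|_2=o(\rho_i).
\end{equation}
Write the root density of coordinate $t$ at $r=1$ as $\beta_te_t+v_t$, where $e_t$ is the root density at $r=0$ and $v_t\perp e_t$. By Assumption~\ref{a3} and compactness, $\beta_t=1-O(|\Delta_{it}|^2)$ and $\|v_t-\frac12\sigma_{Q_{it},\Delta_{it}}e_t\|_2\le\omega(\rho_i)|\Delta_{it}|$. The product over $t$ expands into mutually orthogonal terms. The term with no factor $v_t$ is $\{1-O(\rho_i^2)\}\sqrt{p_i}$. The terms with one such factor sum to $Z_i\sqrt{p_i}/2$, up to an error of norm $\{\omega(\rho_i)+C\rho_i^2\}\rho_i$. The remaining terms have total squared norm at most $\sum_{j\ge2}(C\rho_i^2)^j/j!=O(\rho_i^4)$. This proves \eqref{dqm}.

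Thus $p_i^*=p_i(1+Z_i/2+\eta_i)^2$ on $\{p_i>0\}$, with $\E\eta_i^2=o(\rho_i^2)$, and $p_i^*$ gives mass $o(\rho_i^2)$ to $\{p_i=0\}$. The likelihood ratio $\Lambda_i$ of $Y_i$ therefore satisfies $\E\Lambda_i=1+o(\rho_i^2)$ and
\[
\Lambda_i-1=\delta^\top S_i+B_i,\qquad
B_i=\tfrac14\E(Z_i^2\mid Y_i)+2\E(\eta_i\mid Y_i)+\tilde\eta_i,\qquad \E|\tilde\eta_i|=o(\rho_i^2).
\]
If $X_i$ are independent and $X_i/\rho_i^2$ is uniformly integrable, truncation shows that $\sum_i(X_i-\E X_i)$ and $\max_i|X_i|$ are $o_P(1)$. By (F3), this applies to $\E(Z_i^2\mid Y_i)$ and to $(\delta^\top S_i)^2$. Also $\sum_i\E B_i=o(1)$ and $\sum_i\E\eta_i^2=o(1)$. It follows that $\sum_iB_i$, $\sum_iB_i^2$ and $\max_i|\Lambda_i-1|$ are $o_P(1)$, and that $\sum_i(\delta^\top S_i)^2=\delta^\top\cI\delta+o_P(1)$. Expanding the logarithm gives
\begin{equation}\label{lan}
\sum_i\log\Lambda_i=\delta^\top S(\xi)-\tfrac12\delta^\top\cI(\xi)\delta+o_P(1).
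\end{equation}
Fact (F3) also gives Lindeberg's condition, so $\cI(\xi)^{-1/2}S(\xi)\to_d\N(0,I_p)$. By Le Cam's first lemma, the laws at $\xi$ and $\xi+\delta$ are mutually contiguous.

\textbf{Part 3: The scoring step.} Let $\xi^*=\xi+\delta^*$ be deterministic with $\|\delta^*\|_K=O(1)$. The log likelihood ratio of $\xi^*+\delta$ to $\xi^*$ can be expanded by \eqref{lan} at $\xi^*$, or as a difference of two expansions at $\xi$. By contiguity,
\[
\delta^\top S(\xi^*)-\tfrac12\delta^\top\cI(\xi^*)\delta
=\delta^\top\{S(\xi)-\cI(\xi)\delta^*\}-\tfrac12\delta^\top\cI(\xi)\delta+o_P(1).
\]
Using both $\delta$ and $-\delta$ separates the linear and quadratic parts. Hence $\cI(\xi^*)=\{1+o(1)\}\cI(\xi)$ and $K^{-1/2}\{S(\xi^*)-S(\xi)+\cI(\xi)\delta^*\}=o_P(1)$.

A ball of fixed radius in $\|\cdot\|_K$ contains a bounded number of lattice points, and $\|\bar\xi-\xi\|_K=O_P(1)$ by Theorem~\ref{t1}. Both relations therefore hold with $\xi^*=\bar\xi$, and
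\[
\cI(\xi)^{1/2}(\hat\xi-\xi)=\cI(\xi)^{-1/2}S(\xi)+o_P(1).
\]
This proves (i). By \eqref{lan}, the experiments indexed by $\cI(\xi)^{1/2}\delta$ are locally asymptotically normal with identity information. The inequality in (ii) is then the H\'ajek--Le Cam minimax theorem \citep[Theorem 3.11.5]{vw}. Equality holds for $\hat\xi$ because (i) is valid along every sequence $\xi^*$ in the ball, and $\cI(\xi^*)=\{1+o(1)\}\cI(\xi)$.

\textbf{Part 4: Long clusters.} Take $\lambda=\lambda_i^\circ$ in Part 1 and drop the index $i$. Then $\E Z^2=\delta^\top\cI^\infty\delta$, so \eqref{score} gives the upper bound in (iii). For the lower bound, consider any sequence of clusters, parameters and directions with $T\to\infty$ and $\E Z^2=1$. We must show that $Z-\E(Z\mid Y)\to0$ in $L^2$. Put $\sigma_t=\sigma_{Q_t,\Delta_t}$ and $d_t=|\Delta_t|$. By (F1), $\sum_td_t^2\le C$. The first-order condition for $\lambda^\circ$ is
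\begin{equation}\label{orth}
\sum_{t=1}^T\E\,\sigma_t(\epsilon_t)\sigma_{Q_t,1}(\epsilon_t)=0 .
\end{equation}

We first approximate $\alpha$ by a function of $Y$. Let $F_t$ be the distribution function of $\epsilon_t$. Let $\hat\alpha$ be the smallest zero of the continuous nonincreasing function $\Upsilon(a)=\sum_{t\ge1}\{F_t(Y_t-a)-1/2\}$, which is the unpenalized equation of FBF. If $\epsilon_t^*$ is an independent copy of $\epsilon_t$, then for $0<y\le1$,
\[
\E\Upsilon(\alpha-y)=-\E\Upsilon(\alpha+y)=\tfrac12\sum_{t\ge1}\Pr(|\epsilon_t-\epsilon_t^*|\le y)\ge\kappa Ty .
\]
For the inequality, cover a fixed interval of probability at least $1/2$ by at most $C/y$ disjoint intervals of length $y$, and apply the Cauchy--Schwarz inequality to their probabilities. Both variances are at most $T$, so Chebyshev's inequality gives $\hat\alpha-\alpha=O_P(T^{-1/2})$.

Fix $\varepsilon>0$. There are smooth compactly supported functions $h_t$ with $\E(h_t-\sigma_t)^2(\epsilon_t)\le\varepsilon^2d_t^2$ and $|h_t'|,|h_t''|\le C_\varepsilon d_t$. Indeed, for fixed bounded $h$ the norm $\|(h-\sigma_{Q,\Delta})f_Q^{1/2}\|_2$ is continuous in $(Q,\Delta)$, so finitely many functions serve all $Q$ and all unit $\Delta$. Differentiating $\E h_t(\epsilon_t+r)$ gives $\E h_t'(\epsilon_t)=\E\,h_t(\epsilon_t)\sigma_{Q_t,1}(\epsilon_t)$. By \eqref{orth}, the sum $\sum_{t\ge1}h_t'(\epsilon_t)$ has mean at most $C\varepsilon\sum_td_t\le C\varepsilon\sqrt T$ in absolute value. Its variance is at most $CC_\varepsilon^2$. A Taylor expansion now gives
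\begin{align*}
h_0(\hat\alpha)+\sum_{t\ge1}h_t(Y_t-\hat\alpha)-\sum_{t\ge0}h_t(\epsilon_t)
&=-(\hat\alpha-\alpha)\sum_{t\ge1}h_t'(\epsilon_t)+C_\varepsilon O_P(T^{-1/2})\\
&=\varepsilon O_P(1)+o_P(1),
\end{align*}
where the $O_P(1)$ bound does not depend on $\varepsilon$. Moreover, $\sum_{t\ge0}h_t(\epsilon_t)-Z$ has variance at most $C\varepsilon^2$. Subtracting a constant and letting $\varepsilon\to0$ slowly, we obtain a function $\tilde Z$ of $Y$ with $\tilde Z-Z=o_P(1)$. After both variables are clipped at a fixed level, their difference tends to zero in $L^2$. By (F3), the effect of clipping on $Z$ is uniformly small in $L^2$ when the level is large. Since $\E(Z\mid Y)$ is the best $L^2$ approximation of $Z$ by a function of $Y$, (iii) follows.
\end{proof}

\section*{Appendix C - Remaining proofs}

\begin{proof}[Proof of Proposition~\ref{p1}]
Take $x_{it}=z_i=1$. If $T=1$ and $\bb=\cc=\Phi^{-1}$, then $K$ is nonsingular but only $\theta^2+\phi^2$ is identified.

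For the second claim we use the product construction of \citet{ingham}. Take $\rho<\rho_1<1$ and $a_j\propto j^{-1/\rho_1}$ with $\sum_ja_j=1/2$. The function $h(y)=\prod_j\sin(a_jy)/(a_jy)$ is the characteristic function of a law on $[-1/2,1/2]$, and
\[
|h(y)|\le\exp(-\#\{j:a_j|y|\ge e\})\le C\exp(-\kappa|y|^{\rho_1}).
\]
Let $f$ be the density proportional to the convolution $h^2*h^2$. It is positive and even, and $\int e^{|y|^\rho}f(y)dy<\infty$. By Fourier inversion, its characteristic function $\psi$ vanishes outside $(-1,1)$. The function $f(y)[1+\frac12\cos\{(T+1)y\}]$ has Fourier transform
\[
\psi(s)+\tfrac14\psi(s+T+1)+\tfrac14\psi(s-T-1),
\]
which equals $\psi$ on $[-T,T]$. It is thus a different even density with the same variance. If $Q_1$ and $Q_2$ are the two quantile functions, it follows that $1,Q_1,Q_2$ are linearly independent.

Take $\bb=Q_1$, $\cc=(Q_1,Q_2)^\top$ and $\Xi=\{1\le\theta\le2,\ \phi_1,\phi_2\ge0,\ 1\le\phi_1+\phi_2\le2\}$. Assumption~\ref{a1} holds and $K$ is nonsingular. At $\theta=1$, the characteristic function $\psi_R(\sum_ts_t)\prod_t\psi(s_t)$ of $Y_i$ vanishes unless $|\sum_ts_t|\le T$. Hence $\phi=(1,0)$ and $\phi=(0,1)$ give the same law.
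\end{proof}

\begin{proof}[Proof of Proposition~\ref{p2}]
Let $[\delta]_i$ be the seminorm $[\,\cdot\,]$ of $(Q_{i1}^\delta,\dots,Q_{iT_i}^\delta,R_i^\delta)$. Decompose $\bb=\bb^0+\bb^\perp$ and $\cc=\cc^0+\cc^\perp$ componentwise, as in \eqref{dec}. The first two eigenvalue conditions give
\[
\sum_i[\delta]_i^2\asymp n\big(|\delta_\theta\bb^\perp|^2+|\delta_{\theta,2}\bb^0|^2\big)\asymp n|\Pi\delta|^2,
\]
where $\delta_{\theta,2}$ contains the rows of the time-varying covariates. The second relation holds because the expression in parentheses is a fixed quadratic form with kernel $\mathcal N$. Similarly, $K_i\le C(T_i\Pi+I_p-\Pi)$. For $\delta\in\mathcal N$, \eqref{dec} gives
\[
\|\delta\|_K^2\asymp\sum_i\big\{|z_i^\top\delta_\phi\cc^\perp|^2+(x_{1i}^\top\delta_{\theta,1}\bb^0+z_i^\top\delta_\phi\cc^0)^2\big\}\ge\kappa N|\delta|^2 .
\]
Indeed, if $\bb$ does not span the constant, then $\delta_\theta=0$ and the sum equals $\sum_i|z_i^\top\delta_\phi\cc|^2$. If $\cc$ does not, the first term controls $\delta_\phi$, and the second then controls $\delta_\theta$. For general $\delta$,
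\[
\sqrt N\,|\delta-\Pi\delta|\le C(\|\delta\|_K+\|\Pi\delta\|_K)\le C(\|\delta\|_K+\sqrt n\,|\Pi\delta|)\le C\|\delta\|_K .
\]
Hence $K\asymp n\Pi+N(I_p-\Pi)$, $\lambda_{\min}(K)\ge\kappa N$ and $\ell_N\le C(\max_iT_i/n+1/N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
\textbf{Step 1: The perturbed model.} Fix $\tau>0$ and let $\varphi$ be the $\N(0,\tau^2)$ density. The perturbed data follow a two-level model with latent densities $f_Q(y)=\int\varphi\{y-Q(u)\}du$. These are positive and continuously differentiable in $Q$, and the Cauchy--Schwarz inequality gives
\[
(\dot f_Q\Delta)^2(y)/f_Q(y)\le\int\Delta^2(u)\,(\varphi'^2/\varphi)\{y-Q(u)\}\,du .
\]
The right side is continuous in $Q$, and its integral over $y$ is $\tau^{-2}\int\Delta^2$ for every $Q$. By generalized dominated convergence, $J_Q(\Delta)$ is continuous. The criterion of Appendix B shows that these densities satisfy Assumption~\ref{a3}.

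Facts (F1)--(F3) hold as before, since the perturbation multiplies $\psi_Q$ by a nonvanishing factor. The proof of Theorem~\ref{t2} uses only these facts, tightness and translation equivariance of the latent laws, and the rate of $\tilde\xi$. The one exception is the bound $\cI_i\ge\kappa K_i$ in Part 1, which for large $T$ follows instead from Part 4 and (F1). So parts (i) and (iii) of Theorem~\ref{t2} apply to $\hat\xi_\tau$. From now on either $\tau>0$, or $\tau=0$ and Assumption~\ref{a3} holds.

\textbf{Step 2: The limit law.} Define
\[
\delta_\theta^\top\cI_\theta\delta_\theta=\sum_{i,t}J_{Q_{it}}(Q_{it}^\delta-\lambda_i^\circ),\qquad
\delta_\phi^\top\cI_\phi\delta_\phi=\sum_iJ_{R_i}(R_i^\delta).
\]
Here $\|\delta\|_K^2\asymp NT|\delta_\theta|^2+N|\delta_\phi|^2$, and $|\lambda_i^\circ|\le C|\delta_\theta|$ by (F1). Deleting $\lambda_i^\circ$ from the level-2 terms of $\sum_i\delta^\top\cI_i^\infty\delta$ therefore changes this sum by $O(T^{-1/2})\|\delta\|_K^2$. By Theorem~\ref{t2}(iii), $\cI=\{1+o(1)\}\diag(\cI_\theta,\cI_\phi)$, and the normal limit follows.

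\textbf{Step 3: The variances.} Let $F_{it}$ be the distribution function of $\epsilon_{it}$, and put $\epsilon_{it}^\tau=\epsilon_{it}+\tau\zeta_{it}$. Define
\[
h_{it}(y)=\int_0^{F_{it}(y)}(\bm q_{it}-\pi_i^\tau),
\qquad\text{with $\pi_i^\tau$ chosen so that}\quad\sum_t\E h_{it}'(\epsilon_{it}^\tau)=0 .
\]
The function $h_{it}$ is bounded. Its derivative is $\{(\bm q_{it}-\pi_i^\tau)/Q_{it}'\}\circ F_{it}$ on the range of $Q_{it}$ and zero outside the closure of that range, so it is also Lipschitz. Differentiating $\E h_{it}\{\epsilon_{it}^\tau+r\Delta(U_{it})\}$ at $r=0$ in two ways gives
\[
\E\,h_{it}(\epsilon_{it}^\tau)\sigma_{Q_{it},\Delta}(\epsilon_{it}^\tau)=\E\,h_{it}'(\epsilon_{it}^\tau)\Delta(U_{it}).
\]
Take $\Delta=Q_{it}^\delta-\lambda_i^\circ$ and sum over $i$ and $t$. The terms in $\lambda_i^\circ$ cancel by the choice of $\pi_i^\tau$. Thus $G=\sum_{i,t}h_{it}(\epsilon_{it}^\tau)$ has covariance $H^\tau\delta_\theta$ with a variable of variance $\delta_\theta^\top\cI_\theta\delta_\theta$, where $H^\tau=\sum_{i,t}\E\,h_{it}'(\epsilon_{it}^\tau)\bm q_{it}(U_{it})^\top$. When $H^\tau$ is invertible, the Cauchy--Schwarz inequality gives
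\[
\cI_\theta^{-1}\le(H^\tau)^{-1}\var(G)\,(H^\tau)^{-\top}.
\]
For $\tau=0$ we have $\pi_i^\tau=\pi_i$, and the right side is $\Sigma_\theta^{\rm ILM}$.

If $Q_j\to Q$ in $\cQ$ and $\tau_j\to0$, then $F_{Q_j}\{Q_j(U)+\tau_j\zeta\}\to U$ almost surely. By dominated convergence and compactness, $\pi_i^\tau-\pi_i$, $(H^\tau-H_\theta)/(NT)$ and $\{\var(G)-\Omega_\theta\}/(NT)$ tend to zero with $\tau$, uniformly in the design and in $\xi$. Next, $\int\Delta^2/Q'$ and $\var\int_0^U\Delta$ are positive definite forms on $\cB$, uniformly over $\cQ$. Applying them to $\Delta=Q_{it}^\delta-\pi_i^\top\delta_\theta$ and using $\sum_i[\delta]_i^2\asymp NT|\delta_\theta|^2$, we see that $H_\theta/(NT)$ and $\Omega_\theta/(NT)$ have eigenvalues bounded away from zero and infinity. Hence $\cI_\theta^{-1}\le(1+\varepsilon)\Sigma_\theta^{\rm ILM}$ for small $\tau$. The argument for $\phi$ is the same, with $\bm r_i$ in place of $\bm q_{it}$ and with no terms in $\pi_i^\tau$ or $\lambda_i^\circ$.
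\end{proof}

\end{document}
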